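# Q-curves, cyclotomic units and modular forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $\overline{\mathbf Q}$ be the field of algebraic numbers in $\mathbf C$, and put $G=\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$. An elliptic curve $C$ over $\overline{\mathbf Q}$ is a *$\mathbf Q$-curve* if it is isogenous to ${}^gC$ for every $g\in G$. An abelian variety $A$ over $\mathbf Q$ is *of $\mathrm{GL}_2$-type* if $\mathbf Q\otimes\operatorname{End}_{\mathbf Q}(A)$ is a number field of degree $\dim A$.

Serre asked which elliptic curves are quotients of the Jacobians $J_1(N)$ of the modular curves $X_1(N)$. Ribet [10] gave the following answer.

**(1.1) Theorem** [Ribet]. *Let $C$ be an elliptic curve over $\overline{\mathbf Q}$ with $\operatorname{End}(C)=\mathbf Z$.*

1. *$C$ is a $\mathbf Q$-curve if and only if it is a quotient of $A_{\overline{\mathbf Q}}$ for some $A$ of $\mathrm{GL}_2$-type.*
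2. *Serre's conjecture [13, (3.2.4)] implies that each $A$ of $\mathrm{GL}_2$-type is a quotient over $\mathbf Q$ of some $J_1(N)$.*
3. *If $C$ is a quotient of some $J_1(N)_{\overline{\mathbf Q}}$, it is a $\mathbf Q$-curve. Serre's conjecture implies the converse.*

Serre's conjecture has since been proved by Khare and Wintenberger, using work of Kisin [7]. This article gives a simpler proof of all three statements.

The difficulty in statement 1 is to split a two-cocycle attached to $C$. Ribet does so with Tate's theorem that $H^2(G,\overline{\mathbf Q}^*)=0$ for the trivial action [12, Th. 4], which rests on global class field theory. Quer [9] made the splitting more explicit: he wrote the sign of the cocycle as a product of quaternion symbols, and then used local invariants in the Brauer group of $\mathbf Q$. We split the cocycle directly, using Hilbert's Theorem 90 and a purely imaginary cyclotomic unit (§5). **The resulting proof of statement 1 uses no class field theory.** In addition, two dimension counts (§6) replace Ribet's study of the geometric endomorphism algebra and his computation of the Lie algebra of a restriction of scalars.

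The closest precedent for §5 is Anderson's work [1] on double coverings of cyclotomic fields, which builds on Das [2] and makes explicit a result of Fröhlich [5]. Lemma 5.2 can be deduced from their results, and its proof here was suggested by the sine products of Das and Anderson. What we add is the observation that any purely imaginary unit will do, so that no distribution relations are needed, and the application to $\mathbf Q$-curves.

For statement 2 we keep the strategy of Serre [13, §§4.6–4.7] and Ribet, which applies the conjecture modulo infinitely many primes. We need no compatible system of $\lambda$-adic representations, no Hodge–Tate theory or locally algebraic characters, and no newform that works for infinitely many primes. The one deep input besides the conjecture is Faltings's finiteness theorem for an isogeny class. A short lemma drawn from it replaces the mod $\ell$ semisimplicity and Tate theorems quoted in [10]. No result of [10] is used.

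## 2. Abelian varieties of $\mathrm{GL}_2$-type.

We write $\sim$ for isogeny, and $\operatorname{Hom}^0$, $\operatorname{End}^0$ for $\mathbf Q\otimes\operatorname{Hom}$, $\mathbf Q\otimes\operatorname{End}$. Poincaré's reducibility theorem is used freely. It shows, for example, that a variety of $\mathrm{GL}_2$-type is simple over $\mathbf Q$.

The varieties we have defined are those called primitive in [10]. The wider definition given there adds only their powers.

**(2.1) Lemma.** *Let $X$ be an abelian variety over $\mathbf Q$ such that $\operatorname{End}^0_{\mathbf Q}(X)$ contains a number field $E$ of degree $\dim X$. Then $X\sim A^n$ with $A$ of $\mathrm{GL}_2$-type.*

*Proof.* Let $A$ be a simple factor of $X$, of multiplicity $n$, and let $D=\operatorname{End}^0_{\mathbf Q}(A)$. Then $H=\operatorname{Hom}^0_{\mathbf Q}(A,X)\cong D^n$ is an $E$-vector space, and $\operatorname{Lie}(A)$ is a $D$-vector space. Hence
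$$[E:\mathbf Q]\le n\dim_{\mathbf Q}D\le n\dim A\le\dim X,$$
and equality holds throughout. Thus $X\sim A^n$ and $\dim_{\mathbf Q}D=\dim A$. Also $H$ is a line over $E$ on which $D$ acts faithfully and $E$-linearly, so $D$ is commutative. ∎

We recall the standard decomposition [3, §6.6]
$$J_1(N)\sim\prod_f A_f^{\,m_f}.\tag{2.2}$$
Here $f$ runs over the conjugacy classes of weight-two newforms of level $N_f\mid N$, and $m_f$ is the number of divisors of $N/N_f$. The coefficient field of $f$ has degree $\dim A_f$ and embeds in $\operatorname{End}^0_{\mathbf Q}(A_f)$. By (2.1), $J_1(N)$ is therefore isogenous to a product of varieties of $\mathrm{GL}_2$-type.

## 3. Mod $\ell$ representations attached to abelian varieties of $\mathrm{GL}_2$-type.

**(3.1) Theorem** [Faltings]. *An isogeny class of abelian varieties over $\mathbf Q$ contains only finitely many $\mathbf Q$-isomorphism classes.*

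See [4], and [14] for the removal of polarizations. The next argument is Zarhin's [14], and goes back to an idea of Tate.

**(3.2) Lemma.** *Let $X$ be an abelian variety over $\mathbf Q$. For all large primes $\ell$, every $G$-submodule $W$ of $X[\ell]$ is the kernel on $X[\ell]$ of some $u\in\operatorname{End}_{\mathbf Q}(X)$.*

*Proof.* Let $X_1,\dots,X_r$ represent the varieties isogenous to $X$. Fix isogenies $X_i\to X$, and take $\ell$ prime to their degrees. We have $X/W\cong X_i$ for some $i$. Since $X_i\to X$ is injective on $\ell$-torsion, we may take for $u$ the composite $X\to X/W\cong X_i\to X$. ∎

**(3.3) Proposition.** *Let $A$ be of $\mathrm{GL}_2$-type, with conductor $N$. For infinitely many primes $\ell$, the $\mathbf F_\ell[G]$-module $A[\ell]$ has a two-dimensional direct summand $V$ such that:*

(a) *$V$ is odd and absolutely irreducible;*

(b) *$V$ extends to a finite flat group scheme over $\mathbf Z_\ell$, and inertia at $\ell$ acts on $\det V$ by the cyclotomic character;*

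(c) *the prime-to-$\ell$ Artin conductor $N(V)$ divides $N$.*

*Proof.* Let $\mathcal O=\operatorname{End}_{\mathbf Q}(A)$ and $E=\mathbf Q\otimes\mathcal O$. Over $E$, the spaces $H_1(A(\mathbf C),\mathbf Q)$ and $\operatorname{Lie}(A)$ have dimensions two and one.

Take a large prime $\ell$ which splits completely in $E$. Then $A$ extends to an abelian scheme $\mathcal A$ over $\mathbf Z_\ell$, and $\mathcal O\otimes\mathbf Z_\ell$ is a product of copies of $\mathbf Z_\ell$. Let $e$ be the idempotent of one factor. By the dimensions just noted, the $\ell$-divisible group $\Gamma=e\mathcal A[\ell^\infty]$ has height two and dimension one. Put $V=eA[\ell]$. This is a plane over $\mathbf F_\ell$ on which $\mathcal O$ acts by scalars.

(a) Complex conjugation induces an $E$-linear involution of $H_1(A(\mathbf C),\mathbf Q)$. It is not $\pm1$, since it is antilinear on $H_1(A(\mathbf C),\mathbf R)=\operatorname{Lie}(A)\otimes\mathbf C$. Its eigenvalues over $E$, and hence on $V$, are therefore $1$ and $-1$. So $V$ is odd.

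By (3.2), a submodule of $V$ is the kernel on $V$ of a scalar, so $V$ is irreducible. A stable line over $\overline{\mathbf F}_\ell$ would be an eigenline of complex conjugation, and so would be defined over $\mathbf F_\ell$. Thus $V$ is absolutely irreducible.

(b) The group scheme is $\Gamma[\ell]$. The determinant is computed as for an elliptic curve. The connected part $\Gamma^0$ is a one-parameter formal group over $\mathbf Z_\ell$, of height $h=1$ or $2$. The $\ell$-torsion of such a group is a line over $\mathbf F_{\ell^h}$, on which inertia acts by a fundamental character of level $h$ [11, §1.9, Prop. 9]. The determinant over $\mathbf F_\ell$ is the norm of this character, which is the cyclotomic character [11, §1.8]. On the étale quotient $\Gamma/\Gamma^0$, inertia acts trivially.

(c) The conductor exponent at $p\ne\ell$ is the codimension of the inertia invariants plus the Swan conductor. For the $\ell$-adic Tate module of $A$ it equals $\operatorname{ord}_pN$, whatever $\ell$ is [6, §4]. Reduction mod $\ell$ preserves the Swan conductor and cannot decrease the dimension of the invariants. Passing from $A[\ell]$ to the summand $V$ cannot increase either term. ∎

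## 4. The connection with modular forms.

Let $\ell\ge5$, and let $V$ be an odd, absolutely irreducible, two-dimensional representation of $G$ over $\mathbf F_\ell$. Serre's conjecture asserts that $V\otimes\overline{\mathbf F}_\ell$ is the reduction of the $\ell$-adic representation of a cuspidal eigenform on $\Gamma_1(N(V))$ of a prescribed weight. This weight is two when (3.3b) holds [13, §2.8, Prop. 4].

**(4.1) Theorem.** *Assume Serre's conjecture. If $A$ is of $\mathrm{GL}_2$-type and has conductor $N$, then $A$ is a quotient over $\mathbf Q$ of $J=J_1(N)$.*

*Proof.* Choose $\ell\ge5$ and $V$ as in (3.3), with $\ell$ large enough for (3.2) to apply to $A\times J$. By the conjecture, $V$ comes from a weight-two eigenform of level dividing $N$. By the Eichler–Shimura construction [3, §9.5], the $\ell$-adic representation of that form occurs in $T_\ell(J)\otimes\overline{\mathbf Q}_\ell$. So $V\otimes\overline{\mathbf F}_\ell$ is a composition factor of $J[\ell]\otimes\overline{\mathbf F}_\ell$, by Brauer–Nesbitt. Non-isomorphic simple modules acquire no common factor on extending scalars, so $V$ is a composition factor of $J[\ell]$.

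Choose a submodule $U\subseteq J[\ell]$ and a $G$-linear surjection $\varphi:U\to V$. By (3.2), the graph
$$W=\{(\varphi(x),x):x\in U\}\subseteq A[\ell]\times J[\ell]$$
is the kernel on $\ell$-torsion of an endomorphism $u$ of $A\times J$.

Suppose that $\operatorname{Hom}_{\mathbf Q}(J,A)=0$. Then $\operatorname{Hom}_{\mathbf Q}(A,J)=0$ as well, so $u$ is diagonal. Hence $W$ is the product of a subgroup of $A[\ell]$ and a subgroup of $J[\ell]$. This is impossible for the graph of a non-zero homomorphism. There is therefore a non-zero map $J\to A$, and it is surjective because $A$ is simple. ∎

*Remark.* By (2.2), the power $A^n$ is then a quotient of $J_1(2^{n-1}N)$. So the varieties $X$ of (2.1) are also quotients of modular Jacobians.

## 5. Splitting two-cocycles.

This section is independent of the preceding ones. All functions on $G$ or $G\times G$ are locally constant. A function $f:G\to\overline{\mathbf Q}^*$ has two coboundaries, one for the trivial action and one for the Galois action:
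$$\partial f(g,h)=\frac{f(g)\,f(h)}{f(gh)},\qquad \delta f(g,h)=\frac{f(g)\,g(f(h))}{f(gh)}.$$
Call a function on $G\times G$ *split* if it has the form $\partial f$. The split functions form a group under multiplication. The cocycle of a $\mathbf Q$-curve comes naturally in the form $\delta\lambda$, so our task is to pass from $\delta$ to $\partial$.

**(5.1) Lemma.** *If $\delta\beta$ takes values in $\{\pm1\}$, then it is split.*

*Proof.* Since $\delta(\beta^2)=1$, Hilbert's Theorem 90 gives $u\in\overline{\mathbf Q}^*$ with $\beta(g)^2=g(u)/u$ for all $g$. Choose $v$ with $v^2=u$. The function $\varepsilon(g)=\beta(g)\,v/g(v)$ takes values in $\{\pm1\}$, so $\delta\beta=\delta\varepsilon=\partial\varepsilon$. ∎

**(5.2) Lemma.** *Every bimultiplicative function $b:G\times G\to\{\pm1\}$ is split.*

*Proof.* Put $L_4=\mathbf Q(\sqrt{-1})$, $L_8=\mathbf Q(\sqrt{-2})$, and $L_p=\mathbf Q(e^{2\pi i/p})$ for odd primes $p$. Each of these fields is imaginary and cyclic over $\mathbf Q$. Let $e_p:G\to\mathbf Z/2\mathbf Z$ be the character of the quadratic subfield of $L_p$. These subfields are generated by $\sqrt{-1}$, $\sqrt{-2}$ and $\sqrt{\pm p}$, so the $e_p$ span all quadratic characters of $G$. By bilinearity we may assume that
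$$b(g,h)=(-1)^{e_q(g)\,e_p(h)},\qquad p,q\in\{4,8,3,5,7,11,\dots\}.$$
If $p=q$, then $b=\partial f$, where $f(g)$ is $1$ or $\sqrt{-1}$ according as $e_p(g)$ is $0$ or $1$.

Suppose that $p\ne q$, and let $L=L_pL_q$. As $L_p\cap L_q=\mathbf Q$, we have
$$\operatorname{Gal}(L/\mathbf Q)=\operatorname{Gal}(L_p/\mathbf Q)\times\operatorname{Gal}(L_q/\mathbf Q)=\langle\sigma\rangle\times\langle\tau\rangle .$$
Let $2m$ and $2n$ be the orders of $\sigma$ and $\tau$. Complex conjugation is then $\sigma^m\tau^n$.

*The field $L$ contains a unit $t$ with $\bar t=-t$.* If $p$ or $q$ is $4$, take $t=\sqrt{-1}$. Otherwise let $\xi,\eta$ be roots of unity of orders $p,q$, and take
$$t=(\xi-\xi^{-1})-(\eta-\eta^{-1})=\xi\,(1-\xi^{-1}\eta)(1+\xi^{-1}\eta^{-1}).$$
The first expression shows that $t$ is purely imaginary and lies in $L$ (for $p=8$ one has $\xi-\xi^{-1}=\pm\sqrt{-2}$). The second shows that $t$ is a unit, because $1-\zeta$ is a unit whenever the order of the root of unity $\zeta$ has two distinct prime factors.

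Define $\mathbf Q$-linear operators $S,T$ on $L$ by
$$S(z)=x\,\sigma(z),\quad T(z)=y\,\tau(z),\qquad\text{where}\quad x=\prod_{j=0}^{n-1}\tau^j(t),\quad y=\prod_{i=0}^{m-1}\sigma^i(t).$$
We claim that
$$ST=-TS,\qquad S^{2m}=\pm1,\qquad T^{2n}=\pm1.\tag{$*$}$$
Indeed, $\bar t=-t$ means that $\sigma^m(t)=-\tau^n(t)$. Hence
$$x\,\sigma(y)=xy\,\frac{\sigma^m(t)}{t}=-xy\,\frac{\tau^n(t)}{t}=-y\,\tau(x),$$
which is the first relation. Next, $S^{2m}$ is multiplication by
$$s=\prod_{i=0}^{2m-1}\prod_{j=0}^{n-1}\sigma^i\tau^j(t).$$
This is a product of an even number of purely imaginary numbers, so it is real. Also $s\bar s=N_{L/\mathbf Q}(t)=\pm1$. Therefore $s=\pm1$. The third relation follows by symmetry.

Choose $a_1,a_2\in\overline{\mathbf Q}^*$ such that $a_1^{2m}$ and $a_2^{2n}$ are the signs $S^{2m}$ and $T^{2n}$. For $g\in G$, write $g|_L=\sigma^i\tau^j$ with $0\le i<2m$ and $0\le j<2n$, and set
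$$U_g=S^iT^j,\qquad f(g)=a_1^ia_2^j.$$
Note that $e_p(g)\equiv i$ and $e_q(g)\equiv j \pmod 2$. By $(*)$,
$$U_gU_h=b(g,h)\,\partial f(g,h)\,U_{gh}.$$
Here the sign $b(g,h)$ comes from moving powers of $T$ past powers of $S$, and the sign $\partial f(g,h)$ comes from reducing the exponents modulo $2m$ and $2n$.

On the other hand, $U_g$ has the form $z\mapsto\beta(g)\,g(z)$ with $\beta(g)\in L^*$, so that $U_gU_h=\delta\beta(g,h)\,U_{gh}$. Thus $\delta\beta=b\cdot\partial f$, and this function takes values in $\{\pm1\}$. It is split by (5.1). Hence $b$ is split. ∎

The reduction in the next proof is in substance Quer's formula for the sign of the cocycle of a $\mathbf Q$-curve [9, §3].

**(5.3) Proposition.** *Let $c:G\times G\to\mathbf Q^*$ satisfy $c=\delta\lambda$ and $c^2=\partial d$, for some $\lambda:G\to\overline{\mathbf Q}^*$ and $d:G\to\mathbf Q^*$. Then $c$ is split.*

*Proof.* Fix a square root of each value of $d$, and put $r(g)=\sqrt{d(g)}$. The values of $\partial r$ agree with those of $c$ up to sign, so they are rational. The sign $b(g,h)=g(r(h))/r(h)$ is therefore multiplicative in $h$, as well as in $g$. Since $\delta r=b\cdot\partial r$, we have
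$$c=\delta(\lambda/r)\cdot b\cdot\partial r .$$
This equation shows that $\delta(\lambda/r)$ takes values in $\{\pm1\}$. The three factors are split by (5.1), by (5.2), and by definition. ∎

## 6. Elliptic quotients of abelian varieties of $\mathrm{GL}_2$-type.

Throughout this section, $C$ is an elliptic curve over $\overline{\mathbf Q}$ with $\operatorname{End}(C)=\mathbf Z$.

**(6.1) Proposition.** *If $C$ is a quotient of $A_{\overline{\mathbf Q}}$, with $A$ of $\mathrm{GL}_2$-type, then $C$ is a $\mathbf Q$-curve.*

*Proof.* The multiplicity $k$ of $C$ in $A_{\overline{\mathbf Q}}$ is the dimension over $\mathbf Q$ of $\operatorname{Hom}^0(A_{\overline{\mathbf Q}},C)$. This is a non-zero vector space over the field $\operatorname{End}^0_{\mathbf Q}(A)$, so $k\ge\dim A$. Hence $A_{\overline{\mathbf Q}}\sim C^k$. Conjugating by $g\in G$ gives $({}^gC)^k\sim C^k$, so ${}^gC\sim C$. ∎

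**(6.2) Theorem.** *If $C$ is a $\mathbf Q$-curve, there is a variety $A$ of $\mathrm{GL}_2$-type with $A_{\overline{\mathbf Q}}\sim C^{\dim A}$.*

The cocycle and the twisted group algebra in the proof are Ribet's [10, §6].

*Proof.* Choose a model of $C$ over a number field, with a non-zero invariant differential $\omega$. Choose isogenies $\mu_g:{}^gC\to C$, locally constant in $g\in G$. Since $\operatorname{End}^0(C)=\mathbf Q$, there are numbers $c(g,h)\in\mathbf Q^*$ with
$$\mu_g\circ{}^g\mu_h=c(g,h)\,\mu_{gh}.\tag{6.3}$$
Define $\lambda$ and $d$ by $\mu_g^*\omega=\lambda(g)\,{}^g\omega$ and $d(g)=\deg\mu_g$. Pulling back $\omega$ in (6.3) gives $c=\delta\lambda$, and taking degrees gives $c^2=\partial d$. By (5.3), $c=\partial\alpha$ for some $\alpha:G\to\overline{\mathbf Q}^*$.

Take a finite Galois extension $K/\mathbf Q$ over which $C$ and the $\mu_g$ are defined, and such that $\mu_g$ and $\alpha(g)$ depend only on $g|_K$. From now on $g$ and $h$ lie in $\operatorname{Gal}(K/\mathbf Q)$.

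Let $B=\operatorname{Res}_{K/\mathbf Q}C$ be the restriction of scalars, with its canonical map $\pi:B_K\to C$. We use its two basic properties [8, §1]. First, the conjugates ${}^g\pi$ identify $B_K$ with $\prod_g{}^gC$, which is $K$-isogenous to a power of $C$. Second, for any abelian variety $X$ over $\mathbf Q$, composition with $\pi$ is an isomorphism
$$\operatorname{Hom}^0_{\mathbf Q}(X,B)\cong\operatorname{Hom}^0_K(X_K,C).\tag{6.4}$$

Taking $X=B$, we see that $R=\operatorname{End}^0_{\mathbf Q}(B)$ has a $\mathbf Q$-basis of elements $[g]$, determined by $\pi\circ[g]=\mu_g\circ{}^g\pi$. As $[h]$ is defined over $\mathbf Q$,
$$\pi\circ[g][h]=\mu_g\circ{}^g(\pi\circ[h])=\mu_g\circ{}^g\mu_h\circ{}^{gh}\pi=c(g,h)\,\pi\circ[gh].$$
Thus $[g][h]=c(g,h)[gh]$. Since $c=\partial\alpha$, the rule $[g]\mapsto\alpha(g)$ defines an algebra homomorphism from $R$ onto a number field $E\subset\overline{\mathbf Q}$.

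Write $B\sim\prod A_i^{n_i}$, with the $A_i$ simple and pairwise non-isogenous over $\mathbf Q$. Then $R\cong\prod M_{n_i}(\operatorname{End}^0_{\mathbf Q}A_i)$, and the quotient $E$ must be one of these simple factors. So $B$ has a simple factor $A$ of multiplicity one with $\operatorname{End}^0_{\mathbf Q}(A)\cong E$.

Being a factor of $B_K$, the variety $A_K$ is $K$-isogenous to $C^{\dim A}$. Hence, by (6.4),
$$\dim A=\dim_{\mathbf Q}\operatorname{Hom}^0_K(A_K,C)=\dim_{\mathbf Q}\operatorname{Hom}^0_{\mathbf Q}(A,B)=[E:\mathbf Q].$$
So $A$ is of $\mathrm{GL}_2$-type. ∎

*Proof of (1.1).* Statement 1 is (6.1) together with (6.2), and statement 2 is (4.1). If $C$ is a quotient of $J_1(N)_{\overline{\mathbf Q}}$, then by §2 it is a quotient of a variety of $\mathrm{GL}_2$-type, so it is a $\mathbf Q$-curve by (6.1). The converse in statement 3 follows from (6.2) and (4.1). ∎
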